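\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Lyapunov functions for tame potentials]
{Lyapunov functions for all tame potentials and the ergodic CLT for unadjusted Langevin chains}
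\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J05, 60F05; Secondary 03C64, 60J22, 65C40}
\keywords{Drift conditions, subgeometric ergodicity, central limit theorem, unadjusted Langevin algorithm, heavy tails, o-minimal structures}

\begin{abstract}
We prove that the growth of a tame potential implies a drift condition. Here tame means definable in a polynomially bounded o-minimal structure, which covers all semialgebraic functions and products of their real powers. For every positive, locally Lipschitz tame $f$ on $\R^d$ we construct a function $F$, close to $|x|^2/2$ and with bounded Hessian, such that $\nabla F\cdot\nabla\log f$ is uniformly close to $\log f/\log|x|$ outside a compact set. Thus every coercive tame potential is dissipative relative to such an $F$, and every tame density with bounded score satisfies a Foster--Lyapunov inequality whose constant is arbitrarily close to its tail index.

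For any tame target with Lipschitz score and tail index $v$, and at every step size, the unadjusted Langevin algorithm is then positive recurrent, has all moments of order below $v$, and converges at least at the rate $n^{-v/2+\eps}$. For observables growing like $|x|^s$, the central limit theorem (CLT) is equivalent to a single stationary moment condition, which holds when $2s<v-2$. These exponents are known to be sharp for radial targets, so the radial case is the worst one. We also treat non-smooth potentials and noise of infinite variance. No symmetry, convexity, dissipativity or reversibility is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Stability, rates of convergence and the central limit theorem (CLT) for a Markov chain are usually all deduced from one drift inequality for a Lyapunov function~\cite{MT,JR,DFMS,DGM}. Bre\v sar, Mijatovi\'c and Roberts~\cite{BMR} showed that drift inequalities also give lower bounds and necessary conditions for the CLT. In either direction the Lyapunov function must first be found, and this is done one model at a time. The present paper constructs it for a large class of chains of the form
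\begin{equation}\label{eq:intro}
X_{n+1}=X_n-h\nabla U(X_n)+\xi_{n+1},
\end{equation}
where $\xi$ is a centred, possibly state-dependent noise. Such chains are in general not reversible, and their invariant laws are not known.

\subsection{Drift conditions beyond radial targets}

With Gaussian noise of covariance $2hI$ and $U=-\log\pi$, the chain~\eqref{eq:intro} is the unadjusted Langevin algorithm (ULA). For a radial target $\pi$ with tail index $v$, its convergence exponent is $v/2$, and the CLT for $|x|^s$ has its threshold at $2s=v-2$~\cite[Sec.~3.1]{BMR}. The proof uses powers of $|x|$ as Lyapunov functions. This requires the drift to point inwards, strongly enough, everywhere in the tails.

Very simple targets violate that requirement. For a product of three Cauchy densities, the Langevin generator applied to $|x|^2/2$ exceeds $1$ along the coordinate axes. For the density with a curved ridge
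\begin{equation}\label{eq:ridge}
\pi(x)\propto(1+|x|^2)^{-1}\Bigl(1+\bigl(x_2-(1+x_1^2)^{1/4}\bigr)^2\Bigr)^{-1},\qquad x\in\R^2,
\end{equation}
the function $x\cdot\nabla U$ is unbounded below. The same is true of the Rosenbrock potential $U=x_1^2+(x_2-x_1^2)^2$. Using $U$ itself as the Lyapunov function does not help in the first two examples, since $\Delta U$ dominates $|\nabla U|^2$ on a ridge. The question is whether ridges, curvature and multiple modes can really destabilise or slow down the chain. We show that they cannot, as far as exponents are concerned, if the target is tame.

\subsection{Main contributions}

A function that is homogeneous of degree $\lambda$ satisfies Euler's identity $x\cdot\nabla\log f=\lambda$. Our main result, Theorem~\ref{thm:euler}, states that every positive, locally Lipschitz tame function satisfies such an identity at infinity. The degree becomes the local order of growth $\log f(x)/\log|x|$, and the field $x$ is replaced by the gradient of a function $F$ with bounded Hessian. The bound on the Hessian makes $F$ a Lyapunov function for any centred noise: the noise raises $F$, on average, by at most a multiple of its variance.

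Two drift conditions follow. By Theorem~\ref{thm:drift}, the Langevin generator of a tame density with bounded score and tail index $v$ maps $F$ to a function that is at most $-v+\eps$ in the tails. The constant $v$ is optimal for every such density. By Corollary~\ref{cor:diss}, every tame $U$ growing at least like $|x|^\beta$ satisfies $\nabla F\cdot\nabla U\ge(\beta-\eps)U$ in the tails.

\subsubsection{Targets with polynomial tails}
Theorem~\ref{thm:ULA} extends the stability, moment bounds, convergence rates and CLT known for radial targets to all tame targets with Lipschitz score, at every step size. It allows any state-dependent noise with bounded moments whose covariance is at most that of ULA. It also shows that the CLT for an observable growing like $|x|^s$ holds if and only if the invariant law $\pi_h$ has a moment of order $2s+2$. For ULA itself it gives a polynomial lower bound on the distance to $\pi_h$.

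\subsubsection{Power growth and heavy-tailed noise}
Theorem~\ref{thm:power} treats tame potentials growing at least like $|x|^\beta$, which need not be differentiable. It gives geometric, stretched exponential or polynomial rates, depending only on $\beta$ and the moments of the noise. For stable noise the exponent agrees with the lower bound in~\cite[Sec.~3.2]{BMR}.

We do not prove that the tail index of $\pi_h$ equals $v$ for ULA on every tame target, only that it is finite and at least $v$. The results concern exponents, and the multiplicative constants are not explicit.

\subsection{Structure of the paper}
The general results are stated and discussed in Section~\ref{sec:main} and applied to Euler schemes in Section~\ref{sec:chains}. Section~\ref{sec:proofs} reduces the general results to one proposition, which is proved in Section~\ref{sec:technical}. The results on Euler schemes are proved in Section~\ref{sec:chainproofs}.

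\section{Tame functions, Euler's identity and drift conditions}\label{sec:main}

\subsection{General assumptions and notation}

Fix a polynomially bounded o-minimal structure on the real field~\cite{vdDM}, and call a set or a map \emph{tame} if it is definable in this structure. The reader may take tame to mean semialgebraic. A larger admissible structure also contains $\arctan$, all real powers, and the restrictions of analytic functions to compact boxes. Tameness is preserved by algebraic operations, composition, differentiation, suprema and infima. For example, the posterior density of a polynomial regression model with Student errors and Student priors is tame. The functions $\exp$ and $\log$ are not tame, but $\nabla\log f$ is tame whenever $f>0$ is.

We use standard facts from~\cite[Sec.~4]{vdDM}: $C^p$ cell decomposition, definable choice, and the inequality $\dim(\overline M\setminus M)<\dim M$. Also, a positive tame function $u$ on a half-line satisfies
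\begin{equation}\label{eq:power}
u(t)\sim ct^\lambda\quad\text{and}\quad tu'(t)/u(t)\to\lambda\qquad\text{as }t\to\infty,
\end{equation}
for some $c>0$ and $\lambda\in\R$.

We write $\N=\{0,1,\dots\}$ and $r=|x|$. The tensor of $j$-th derivatives is $D^j$, and $\preceq$ is the order on symmetric matrices. The \emph{tail index} of a probability density $\pi$ on $\R^d$ is $v=\sup\{p\ge0:\pi(|x|^p)<\infty\}$, and its \emph{score} is $\nabla\log\pi$. Positive constants $c,C$ may change from line to line.

\subsection{Existence of Lyapunov functions}

\begin{thm}[Euler's identity at infinity]\label{thm:euler}
Let $f_1,\dots,f_m:\R^d\to(0,\infty)$ be tame and locally Lipschitz, and let $N\in\N$ satisfy $|\nabla\log f_i|=O(|x|^N)$ at infinity for all $i$. For every $\eps>0$ there is a $C^3$ function $F:\R^d\to[1,\infty)$ such that, outside a compact set,
\begin{equation}\label{eq:F}
|\nabla F-x|\le\eps|x|,\qquad -(N+\eps)I\preceq\nabla^2F\preceq(1+\eps)I,\qquad |D^3F|\le\eps|x|^N,
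\end{equation}
and, for each $i$ and wherever $f_i$ is differentiable,
\begin{equation}\label{eq:euler}
\left|\nabla F\cdot\nabla\log f_i-\frac{\log f_i}{\log|x|}\right|\le\eps.
\end{equation}
\end{thm}

An integer $N$ as in the theorem always exists, by~\eqref{eq:power}. When $N=0$ we can also control the Laplacian of $F$.

\begin{thm}[Moments imply drift]\label{thm:drift}
In Theorem~\ref{thm:euler}, let $N=0$ and let $f_1=\pi$ be a probability density with tail index $v>0$. Then $F$ can be chosen to satisfy, in addition,
\begin{equation}\label{eq:drift}
\Delta F+\nabla F\cdot\nabla\log\pi\le-v+\eps
\end{equation}
outside a compact set, wherever $\pi$ is differentiable.
\end{thm}

\begin{cor}[Growth implies dissipativity]\label{cor:diss}
Let $U:\R^d\to\R$ be tame and locally Lipschitz, with $U\ge c|x|^\beta-C$ for some $\beta>0$. There is $N\in\N$ such that, for every $\eps>0$, some $C^3$ function $F\ge1$ satisfies~\eqref{eq:F} and
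\[
\nabla F(x)\cdot u\ge(\beta-\eps)U(x)
\]
for all $x$ outside a compact set and all Clarke subgradients $u$ of $U$ at $x$.
\end{cor}

By~\eqref{eq:power}, the growth assumption holds for some $\beta>0$ as soon as $U\to\infty$. In particular, the corollary applies to every coercive polynomial.

\begin{rem}
(i) The constant in~\eqref{eq:drift} is optimal for every $\pi$. Suppose that~\eqref{eq:F} holds with $\eps<1$ and that the left side of~\eqref{eq:drift} is at most $-v'$ on $\{r>R\}$. In time $t$, the flow of $\nabla F$ multiplies the $\pi$-mass of this set by at most $e^{-v't}$, and the image contains $\{r>Re^{(1+\eps)t}\}$. Hence $v'\le(1+\eps)v$.

(ii) Tameness cannot be dropped. Take $d=1$ and $U=\log(1+x^2)-\cos x$, so that $\pi\propto e^{-U}$ has a bounded Lipschitz score and $v=1$. Let $\theta=1/(2-\sin x)\le1$. A function $F$ as in Theorem~\ref{thm:drift} would make the diffusion with generator $\theta\partial_x^2-U'\partial_x$ recurrent. But its scale density is $e^{-x/2+O(\log x)}$ as $x\to+\infty$, so it is transient. This is the ratchet effect of~\cite{But}.
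\end{rem}

\subsection{What does the function \texorpdfstring{$F$}{F} look like?}

For $f=1+x_2^2$ on $\R^2$ one may take, outside a ball,
\[
F(x)=\frac{x_1^2}{2}+\gamma(x)\frac{x_2^2}{2},\qquad\text{where}\quad\gamma(x)=\frac{\log(1+x_2^2)}{2\log|x|}.
\]
The flow of $\nabla F$ expands a length $r^\gamma$ at the rate $\gamma$. Derivatives of $\gamma$ carry a factor $1/\log r$, so $\nabla^2F$ is close to $\operatorname{diag}(1,\gamma)$.

In general, $f$ varies quickly only near a tame set $Y$ of dimension less than $d$. We start from $|x|^2/2$ and treat the smooth pieces of $Y$ one at a time. Near each piece we make two corrections. The first makes the gradient tangent to the piece. The second sets the Hessian in the normal directions equal to $\gamma$ at distance $r^\gamma$. The main point is that the first correction is small, provided Euler's identity is already known for finitely many auxiliary tame functions. This leads to an induction over $Y$, carried out for all finite families of functions at once.

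\subsection{Related literature and discussion}

\paragraph{\textbf{Drift conditions for Langevin-type chains}}
Ergodicity of Langevin diffusions and their discretisations is usually proved under a lower bound on $x\cdot\nabla U$, or under conditions that make a function of $U$ a Lyapunov function~\cite{RT,Ver,MSH,RRT}. Lower bounds from drift conditions were developed in~\cite{BM,BMR}. The closest work to our applications is~\cite{BMR}, which determines the exponents for radial targets and for stable noise with an inward drift. Our necessary condition for the CLT uses its idea of estimating the drift of a reciprocal Lyapunov function. Our lower bound on the rate uses the comparison of tails from~\cite{Hai}. Weak Poincar\'e inequalities give guarantees for ULA with a step size adapted to the time horizon~\cite{MFHBE}, but do not describe the invariant law at a fixed step size.

\smallskip
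\paragraph{\textbf{Tame geometry}}
Tameness entered the study of gradient flows through the {\L}ojasiewicz and Kurdyka inequalities~\cite{Kur}. Limits of $x\cdot\nabla f/f$, in regions where the gradient has a substantial radial part, are central to the proof of the gradient conjecture~\cite{KMP}. Extending a Lipschitz vector field one stratum at a time is the idea behind Lipschitz stratifications~\cite{Mos,Par,NV}, and Lemma~\ref{lem:grad} below is a known tool of that theory. See~\cite{Val} for the Lipschitz conic structure of subanalytic sets. Stratifications have also been used to analyse bounded subgradient sequences~\cite{DDKL,LS,CS}. For stability at infinity under noise that does not vanish, we need a vector field that is a gradient and has a prescribed action on $f$. We are not aware of an earlier result of this kind.

\section{Euler schemes with tame potentials}\label{sec:chains}

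Fix $h>0$ and a locally bounded measurable map $b:\R^d\to\R^d$. Let $P$ be the kernel of the chain
\begin{equation}\label{eq:chain}
X_{n+1}=X_n+hb(X_n)+\xi_{n+1},
\end{equation}
where, given the past, $\xi_{n+1}$ has a law $\nu_{X_n}$ with mean zero. We assume that for every $R$ there is $c_R>0$ with $\nu_x(dz)\ge c_R\,dz$ on $\{|z|\le R\}$ whenever $|x|\le R$. The chain is then irreducible and aperiodic, and every ball is a one-step small set.

If the chain has an invariant law $\pi_h$, we say that \emph{the CLT holds for $g$} if $n^{-1/2}\sum_{j<n}(g(X_j)-\pi_h(g))$ converges in law to $N(0,\sigma_g^2)$ from every starting point, for some $\sigma_g^2\in[0,\infty)$. For a signed measure $\mu$ put $\|\mu\|_{(p)}=\int(1+|x|)^p\,d|\mu|$ and $\|\mu\|_\TV=\|\mu\|_{(0)}$.

\subsection{Unadjusted Langevin algorithm and related chains}

\begin{thm}\label{thm:ULA}
Let $\pi$ be a positive tame density on $\R^d$ with tail index $v>0$ and globally Lipschitz score $b=\nabla\log\pi$. Assume that the covariance of $\nu_x$ is at most $2hI$ and that every moment of $\nu_x$ is bounded uniformly in $x$. Then, for any $h>0$, the chain~\eqref{eq:chain} is positive Harris recurrent, and its invariant law $\pi_h$ has the following properties.
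\begin{enumerate}[label=\textup{(\Roman*)},leftmargin=*]
\item \textup{\textbf{[Moments]}} $\pi_h(|x|^p)<\infty$ for every $p\in[0,v)$.
\item \textup{\textbf{[Convergence]}} For all $x\in\R^d$, $p\in[0,v)$ and $\eps>0$,
\[
\|P^n(x,\cdot)-\pi_h\|_{(p)}=O\bigl(n^{-(v-p)/2+\eps}\bigr).
\]
\item \textup{\textbf{[CLT]}} Let $0\le2s<v$ and let $g$ be measurable with $|g|\le C(1+|x|)^s$. The CLT holds for $g$ if
\begin{equation}\label{eq:moment}
\pi_h(|x|^{2s+2})<\infty,
\end{equation}
and in particular if $2s<v-2$. If $g-\pi_h(g)\ge c|x|^s$ outside a ball, then~\eqref{eq:moment} is also necessary.
\item \textup{\textbf{[Lower bounds]}} If $\nu_x=N(0,2hI)$ for all $x$, there is $K<\infty$ such that, for every $x$ and all large $n$,
\[
\|P^n(x,\cdot)-\pi_h\|_\TV\ge c_x\,\pi_h(|\cdot|>\sqrt n)\ge n^{-K}.
\]
\end{enumerate}
\end{thm}

For Student targets and Gaussian noise, the exponents in (I) and (II) and the threshold $2s=v-2$ cannot be improved, by~\cite[Thm~3.1]{BMR}. Both~\eqref{eq:ridge} and products of Cauchy densities have $v=1$. For these targets ULA therefore converges in total variation at least at the rate $n^{-1/2+\eps}$.

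\begin{rem}
If the covariance is at most $2h\theta I$, as in stochastic gradient Langevin dynamics with bounded gradient noise, one can apply the theorem to the density proportional to $\pi^{1/\theta}$ with step size $h\theta$. Whenever that density exists and has a positive tail index, the tail index of the chain is at least as large. In physical terms, the stationary tail index is never below that of the Gibbs measure at the highest temperature present in the noise.
\end{rem}

\subsection{Power growth, non-smooth potentials and heavy-tailed noise}

\begin{thm}\label{thm:power}
Let $U$ be tame and locally Lipschitz, with $U\ge c|x|^\beta-C$ for some $\beta\in(0,2]$. Let $-b(x)$ be a Clarke subgradient of $U$ at $x$, and assume that $|b|^2\le2LU+C$ for some $L>0$ with $hL<\beta$. In each of the following cases the chain~\eqref{eq:chain} is positive Harris recurrent.
\begin{enumerate}[label=\textup{(\Roman*)},leftmargin=*]
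\item \textup{\textbf{[Polynomial noise tails]}} Suppose that $\sup_x\nu_x(|z|^k)<\infty$ for some $k>\max\{1,2-\beta\}$. Then $\pi_h(|x|^{k+\beta-2})<\infty$. The chain is geometrically ergodic if $\beta=2$, and otherwise
\[
\|P^n(x,\cdot)-\pi_h\|_\TV=o\bigl(n^{-(k+\beta-2)/(2-\beta)}\bigr)\qquad\text{for all }x.
\]
The CLT holds for $|g|\le C(1+|x|)^s$ whenever $0\le2s<k+2\beta-4$.
\item \textup{\textbf{[Exponential noise tails]}} Suppose that $\sup_x\nu_x(e^{c|z|})<\infty$, and put $a=\min\{\beta,1\}$. Then, for some $\lambda>0$, we have $\pi_h(e^{\lambda|x|^a})<\infty$ and
\[
\|P^n(x,\cdot)-\pi_h\|_\TV=O\bigl(\exp(-\lambda n^{a/(2-a)})\bigr)\qquad\text{for all }x.
\]
\end{enumerate}
\end{thm}

The bound on $|b|^2$ holds if $\nabla U$ is $L$-Lipschitz. If $U$ itself is globally Lipschitz, it holds for every $L>0$, so every step size is allowed. For isotropic $\alpha$-stable noise with $1<\alpha<2$ and $2-\alpha<\beta<2$, letting $k\uparrow\alpha$ gives every rate exponent below $(\alpha+\beta-2)/(2-\beta)$. For $U=(1+|x|^2)^{\beta/2}$ no larger exponent is possible, by the lower bound proved in~\cite[Sec.~6.2]{BMR}.

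\section{Proofs of the general results}\label{sec:proofs}

\subsection{Euler's identity relative to a singular set}

Fix $N\in\N$. For $r=|x|\ge2$ and a positive function $f$, put
\[
\omega=r^{-N},\qquad \ord f=\frac{\log f}{\log r},\qquad \cE_Ff=\nabla F\cdot\nabla\log f-\ord f.
\]
Note that $\cE_F(fg)=\cE_Ff+\cE_Fg$. For a closed tame set $Y\ni0$, let $\delta_Y$ be the distance to $Y$ and put $s_Y=\delta_Y+\omega$. For large $r$ we have $r^{-N}\le s_Y\le2r$ and $|\nabla s_Y|\le2$.

Let $f$ be a positive tame function on an open set and let $K\in\N$. We call a point $x$ of its domain, with $r\ge2$, \emph{$(Y,K)$-regular for $f$} if $f$ is differentiable at $x$ and
\[
r^{-K}\le f(x)\le r^K,\qquad s_Y(x)\,|\nabla\log f(x)|\le K.
\]
The regular points form a tame set.

\begin{prop}\label{prop:main}
Let $Y\ni0$ be closed and tame, with $\dim Y<d$. Let $\cF$ be a finite family of positive tame functions on open subsets of $\R^d$, let $K$ and $p\ge3$ be integers, and let $\eps>0$. Then there are closed tame sets $Y_0,\dots,Y_{d-1}$, with $0\in Y_i\subset Y$ and $Y_i=Y$ for $i\ge\dim Y$, and a $C^p$ function $F$ on the complement of a ball, such that the following hold for all large $r$.
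\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=*]
\item $|\nabla F-x|\le\eps r$.
\item $(\ord s_Y-\eps)I\preceq\nabla^2F\preceq(1+\eps)I$, and $|D^jF|\le\eps s_Y^{2-j}$ for $3\le j\le p$.
\item $|\cE_Ff|\le\eps$ at every $(Y,K)$-regular point of every $f\in\cF$.
\item The function $\Lambda=\prod_{i=0}^{d-1}s_{Y_i}$ satisfies $|\Delta F-\ord\Lambda|\le\eps$ everywhere and $|\cE_F\Lambda|\le\eps$ almost everywhere.
\end{enumerate}
\end{prop}

The proposition and the following lemma are proved in Section~\ref{sec:technical}.

\begin{lem}\label{lem:grad}
For any tame $g:\R^k\to\R$ there is a closed tame set $Z\ni0$ with $\dim Z<k$, outside which $g$ is $C^1$ and $|\nabla g|\le C|g|/\delta_Z$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Let $Y$ be the union of the sets given by Lemma~\ref{lem:grad} for $f_1,\dots,f_m$. Then $\delta_Y|\nabla\log f_i|$ is bounded, and $\omega|\nabla\log f_i|$ is bounded by assumption. By~\eqref{eq:power}, applied to the maximum and the minimum over spheres, $\ord f_i$ is bounded at infinity. So for some $K$, every sufficiently distant point at which $f_i$ is differentiable is $(Y,K)$-regular for $f_i$. Apply Proposition~\ref{prop:main} with $p=3$. Since $s_Y\ge r^{-N}$, properties (P1)--(P3) give~\eqref{eq:F} and~\eqref{eq:euler}. Finally, extend $F$ to $\R^d$ with a cutoff and add a constant so that $F\ge1$.
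\end{proof}

\subsection{From Euler's identity to drift}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
Construct $F$ and $\Lambda$ as above, with a small $\delta\le\eps$ in place of $\eps$, and put $G=\ord(\pi\Lambda)$. By (P3) and (P4), for large $r$,
\begin{equation}\label{eq:G}
|\Delta F+\nabla F\cdot\nabla\log\pi-G|\le2\delta,\qquad |\nabla F\cdot\nabla\log(\pi\Lambda)-G|\le2\delta.
\end{equation}
The first bound holds wherever $\pi$ is differentiable, and the second almost everywhere. It suffices to bound $G$ from above.

Let $B$ be the unit ball about a distant point $x_0$, and put $\tau=\log|x_0|$. There is $C_1$, depending only on $\pi$ and $d$, such that $|G|\le C_1$ for large $r$ and $\pi(B)\ge e^{-C_1\tau}$. As $N=0$, the function $\log(\pi\Lambda)$ is Lipschitz. Hence $G=G(x_0)+o(1)$ on $B$ as $|x_0|\to\infty$.

Let $\Phi_t$ be the flow of $\nabla F$. Along it, $\log r$ increases at a rate in $[1-\delta,1+\delta]$. The second bound in~\eqref{eq:G} therefore gives $|\nabla F\cdot\nabla G|\le(2+C_1)\delta/\log r$ almost everywhere. Each $\Phi_t$ is a diffeomorphism, so by Fubini's theorem this bound can be integrated along almost every trajectory. Fix $J\ge1$. For almost every $x\in B$ and all $t\le J\tau$,
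\[
G(\Phi_tx)\ge G(x_0)-(2+C_1)\delta J-o(1).
\]
Liouville's formula and the first bound in~\eqref{eq:G} now yield
\[
\pi(\Phi_{J\tau}B)\ge e^{-C_1\tau}\exp\Bigl(J\tau\bigl(G(x_0)-(4+C_1)\delta J-o(1)\bigr)\Bigr).
\]
On the other hand, $\Phi_{J\tau}B\subset\{r\ge e^{(1-\delta)J\tau}\}$. For $0<p<v$, Markov's inequality gives $\pi(\Phi_{J\tau}B)\le C_pe^{-p(1-\delta)J\tau}$. Comparing the two bounds,
\[
\limsup_{|x_0|\to\infty}G(x_0)\le-p(1-\delta)+C_1/J+(4+C_1)\delta J.
\]
The index $v$ is finite, since $\ord\pi$ is bounded. Choose $p$ close to $v$, then $J$ large, and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diss}]
Apply Theorem~\ref{thm:euler}, with $\eps/2$, to $f=U-\inf U+1$. Since $\ord f\ge\beta-o(1)$ and $f/U\to1$, the inequality holds with $u=\nabla U(x)$ at all distant points of differentiability. It extends to Clarke subgradients by taking limits and convex combinations.
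\end{proof}

\section{Technical estimates and the construction of \texorpdfstring{$F$}{F}}\label{sec:technical}

\subsection{Three lemmas on tame sets}

\begin{proof}[Proof of Lemma~\ref{lem:grad}]
It suffices to treat one partial derivative at a time, so write points as $(y,t)\in\R^{k-1}\times\R$. By the preparation theorem~\cite[Thm~2.1]{vdDS}, finitely many tame sets cover $\R^k$, on each of which
\[
g(y,t)=a(y)\,|t-\theta(y)|^\lambda u(y,t),\qquad |u-1|<1/2,
\]
for some tame $a,\theta,u$ and some $\lambda\in\R$. Take a cell decomposition compatible with this cover, such that on each open cell $g$ is $C^2$ and either vanishes identically, or has no zeros and $|\partial_t\log|g||$ is monotone in $t$. Let $Z$ be the closure of the union of $\{0\}$, the non-open cells and the graphs of the functions $\theta$.

Suppose that $\delta=\delta_Z(y,t)>0$ and $g(y,t)\ne0$. The segment $\{y\}\times[t-\delta/2,t+\delta/2]$ lies in one cell, and $|t-\theta(y)|\ge\delta$. So $\log|g|$ oscillates on it by at most $(|\lambda|+1)\log3$. On one half of the segment, $|\partial_t\log|g||$ is at least its value at $t$. This value is therefore at most $C/\delta$.
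\end{proof}

A \emph{$k$-sheet} is the graph of a tame $C^1$ map with bounded derivative, defined on an open subset of a coordinate $k$-plane. A tame set of dimension $k$ is the union of finitely many $k$-sheets and a set of smaller dimension. Indeed, one partitions its smooth part according to the coordinate $k$-plane onto which the tangent space projects with the largest Jacobian, and applies cell decomposition. For a sheet $M$ and $y\in M$, let $Q_y$ be the orthogonal projection onto the normal space at $y$.

\begin{lem}\label{lem:tube}
Let $Y=Y^\flat\cup\overline M$, where $Y^\flat\ni0$ is closed and tame and $M$ is a $k$-sheet, $1\le k<d$. Let $\cG$ be a finite family of positive tame functions on $M$, and let $q\ge3$. There are a closed tame set $Z\subset\overline M$ with $\dim Z<k$ and a constant $c_0\in(0,1/4)$ such that the following hold, with $Y'=Y^\flat\cup Z$, $\delta'=\delta_{Y'}$ and $S=Y\setminus Y'$.
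\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The set $S$ is open in $M$. Each $g\in\cG$ is $C^1$ on $S$, with $|\nabla_M\log g|\le C/\delta'$.
\item On $\{\delta_Y<c_0\delta'\}$ the nearest point $\Pi(x)$ of $Y$ is unique and lies in $S$. The function $\eta=\delta_Y^2/2$ is $C^q$ there, with
\[
\nabla\eta=x-\Pi(x),\qquad |D^j\eta|\le C(\delta')^{2-j}\quad(0\le j\le q).
\]
For $y\in S$ we have $\nabla^2\eta(y)=Q_y$. Moreover, $y$ is the nearest point of $Y$ to $y+z$ for every normal vector $z$ with $|z|\le c_0\delta'(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be the graph of $\varphi$ over $\Omega\subset\R^k$. Apply Lemma~\ref{lem:grad} to the functions $g(u,\varphi(u))$ and to the partial derivatives of $\varphi$ of orders $1,\dots,q-1$, extended by zero where they are undefined. We obtain a closed tame set $Z_0\supset\partial\Omega$ of dimension less than $k$ such that, on $\Omega\setminus Z_0$, the map $\varphi$ is $C^q$ and
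\[
|D^j\varphi|\le C\delta_{Z_0}^{1-j}\quad(1\le j\le q),\qquad |\nabla_u\log g(u,\varphi(u))|\le C/\delta_{Z_0}.
\]
Let $Z$ be the complement in $\overline M$ of the graph over $\Omega\setminus Z_0$. It is closed and has dimension less than $k$. For $y=(u,\varphi(u))\in S$, lifting a shortest segment from $u$ to $Z_0$ shows that $\delta'(y)\le C\delta_{Z_0}(u)$. This proves (a).

It also shows that, in a ball about $y$ of radius $c\delta'(y)$, the set $Y$ coincides with the graph of $\varphi$. After rescaling by $1/\delta'(y)$, this graph has $C^q$ norm bounded uniformly in $y$. By the inverse function theorem for the normal exponential map, the rescaled projection $\Pi$ is defined and uniformly $C^{q-1}$ on a ball of fixed radius. Since $\nabla\eta=x-\Pi(x)$, part (b) follows.
\end{proof}

The next lemma reduces Euler's identity on a whole normal fibre to finitely many tame sections.

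\begin{lem}\label{lem:sections}
Let $Y\ni0$ be closed and tame, $M\subset Y$ a $k$-sheet with $k\ge1$, and $f$ a positive tame function on an open set. For $y\in M$, let $E_y$ be the set of $(Y,K)$-regular points $x$ of $f$ with $|x-y|=\delta_Y(x)\le|y|/2$. For $w\in T_yM$ and $x\in E_y$, put
\[
\cR_w(x)=\bigl(w+\ord s_Y(x)\,(x-y)\bigr)\cdot\nabla\log f(x)-\ord f(x).
\]
For every $\eps\in(0,1)$ there are finitely many tame maps $\zeta$, defined on subsets of $M$ and with $\zeta(y)\in E_y$, that have the following property for all $y$ and $w$. If $|\cR_w(\zeta(y))|\le\eps$ for every $\zeta$ defined at $y$, then $|\cR_w|\le C_*\eps$ on $E_y$. The constant $C_*$ depends only on $d$, $N$ and $K$.
\end{lem}

\begin{proof}
The vectors $\varpi(x)=(I-Q_y)\nabla\log f(x)$, $x\in E_y$, form a bounded subset of $T_yM$. Choose from them a basis of their span whose volume is at least half of the supremum (a barycentric spanner, as in~\cite{AK}). By Cramer's rule and definable choice, there are tame sections $\zeta_1,\dots,\zeta_k$ on $\{y:E_y\ne\emptyset\}$ such that every $x\in E_y$ admits a representation
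\[
\varpi(x)=\sum_{i=1}^k c_i\,\varpi(\zeta_i(y)),\qquad |c_i|\le2.
\]
Put $a=\bigl((x-y)\cdot\nabla\log f(x),\ \ord s_Y(x),\ \ord f(x)\bigr)$. The vector $(c,a)$ lies in a cube in $\R^{k+3}$ that depends only on $N$ and $K$, and
\begin{equation}\label{eq:R}
\cR_w(x)=\sum_{i=1}^kc_i\,w\cdot\varpi(\zeta_i(y))+a_1a_2-a_3.
\end{equation}

Cover the cube by finitely many closed boxes with rational vertices and diameter at most $\eps$. For a given box, consider the pairs $(y,x)$ with $x\in E_y$ such that $(c,a)$ lies in the box for some admissible $c$. They form a tame set, because $q_1\le\ord f\le q_2$ means $r^{q_1}\le f\le r^{q_2}$. Choose a tame section of this set over its projection to $M$. The required maps are these sections together with $\zeta_1,\dots,\zeta_k$.

The hypothesis at $\zeta_i$ gives $|w\cdot\varpi(\zeta_i(y))|\le C(N,K)$. So the right side of~\eqref{eq:R} is Lipschitz in $(c,a)$, with a constant depending only on $d,N,K$. Every $x\in E_y$ shares a box with one of the sections, and the claim follows.
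\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

If $\dim Y=k\ge1$, write $Y=Y^0\cup\overline{M_1}\cup\dots\cup\overline{M_m}$, where the $M_j$ are $k$-sheets, $Y^0\ni0$ is closed and tame with $\dim Y^0<k$, and $m$ is minimal. We use lexicographic induction on $(k,m)$, proving the statement for all $\cF,K,p,\eps$ at once.

Write $s=s_Y$. We may assume that $s\in\cF$, and that $K$ is so large that every distant point at which $s$ is differentiable is regular for $s$. It is enough to obtain (P1)--(P4) with $\eps$ multiplied by a constant depending only on $d,N,K$.

\smallskip\noindent\emph{The case $\dim Y=0$.}
Here $s/r\to1$. Take $F=r^2/2$ and $Y_i=Y$. Then (P1) and (P2) are clear, and (P4) follows from (P3) for $s$.

Suppose that (P3) fails for $f$ at arbitrarily distant points. Both $x\cdot\nabla\log f$ and $\ord f$ are bounded on the regular points. Hence there are disjoint closed intervals $I_1,I_2$ with rational endpoints such that the regular points with $x\cdot\nabla\log f\in I_1$ and $\ord f\in I_2$ form an unbounded set. This set is tame, so it contains a tame curve $\gamma(t)$ with $|\gamma(t)|=t$ for large $t$. The map $\gamma(t)/t$ is tame and bounded, so~\eqref{eq:power} gives $t\gamma'(t)=\gamma(t)+o(t)$. Therefore
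\[
t(\log f\circ\gamma)'=\gamma\cdot\nabla\log f(\gamma)+o(1).
\]
By~\eqref{eq:power}, the left side and $\ord f(\gamma(t))$ have the same limit. This limit lies in $I_1\cap I_2$, a contradiction.

\smallskip\noindent\emph{Step 1: the smaller set $Y'$ and its function $F'$.}
Now let $k\ge1$. Put $M=M_m$ and $Y^\flat=Y^0\cup\bigcup_{j<m}\overline{M_j}$. Apply Lemma~\ref{lem:sections} to each $f\in\cF$. For each resulting section $\zeta$, consider on its domain the positive functions
\begin{equation}\label{eq:family}
f(\zeta(y)),\qquad s(\zeta(y)),\qquad 2+\frac{(\zeta(y)-y)_i}{s(\zeta(y))}\quad(1\le i\le d),\qquad 2,
\end{equation}
and extend them by $1$ to the rest of $M$. Let $\cG$ consist of all these functions. Their orders are bounded at infinity.

Apply Lemma~\ref{lem:tube} with $q=p+2$, and adopt its notation. The set $Y'$ precedes $Y$ in the induction. Because of the last function in~\eqref{eq:family}, the domain of each $\zeta$ meets $S$ in a relatively open set, on which $\zeta$ is $C^1$. Put
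\[
s'=s_{Y'}\ge s,\qquad \rho=(\delta_Y^2+\omega^2)^{1/2}\in[s/2,s],\qquad \cT=\{\delta_Y<c_0\delta',\ \omega<\delta'\}.
\]

Let $\sigma$ be a regularised distance to $Y'$~\cite[Ch.~VI, Thm~2]{Ste}: it is smooth off $Y'$, with $\sigma\asymp\delta'$ and $|D^j\sigma|\le C_j\sigma^{1-j}$. After multiplying it by a small constant, $\sigma\le c_0\delta'/4$ and $|\nabla\sigma|\le1/10$. Put $\cT_a=\{x\notin Y':\rho<a\sigma\}$. For large $r$ the function $\rho$ is $1.1$-Lipschitz, and we have:
\begin{itemize}[leftmargin=2em]
\item $\cT_4\subset\cT$, and $\sigma\asymp s'$ on $\cT$;
\item $s\asymp s'$ outside $\cT_1$;
\item $\overline B(x,\sigma(x))\subset\cT_3$ for $x\in\cT_1$, and $\overline B(x,\sigma(x)/10)\subset\cT_4$ for $x\in\cT_3$.
\end{itemize}

Let $\cF'$ consist of $\cF$, of $s'$, and of the following functions on $\cT$:
\[
g\circ\Pi\quad(g\in\cG),\qquad u_\alpha=C_0+(s')^{|\alpha|-2}\partial^\alpha\eta\quad(|\alpha|\le p+1).
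\]
Here $C_0$ is so large that $1\le u_\alpha\le2C_0$. By Lemma~\ref{lem:tube} we can choose $K'$ such that, for large $r$, the following points are $(Y',K')$-regular: for $s'$ and $u_\alpha$, all points of their domains where $s'$ is differentiable; for $g\circ\Pi$, all points of $S\cap\cT$; and for $f\in\cF$, all its $(Y,K)$-regular points outside $\cT_1$.

Apply the induction hypothesis to $Y',\cF',K',p+2$ and a small $\eps'>0$. This gives $F'$, $Y_i'$ and $\Lambda'$. Put $A'=\nabla^2F'$ and $\eps_1=(\eps')^{1/(p+1)}$. From now on, implied constants may depend on everything chosen before $\eps'$, but not on $\eps'$. All estimates are for $r$ large, depending on $\eps'$. In particular, terms of order $1/\log r$ are $O(\eps')$.

\smallskip\noindent\emph{Step 2: $\nabla F'$ is almost tangent to $S$.}
Since $\ord u_\alpha=O(1/\log r)$, property (P3) for $u_\alpha$ and for $s'$ gives
\begin{equation}\label{eq:eta}
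\nabla F'\cdot\nabla\partial^\alpha\eta=(2-|\alpha|)(\ord\sigma)\,\partial^\alpha\eta+O(\eps'\sigma^{2-|\alpha|}),\qquad|\alpha|\le p+1.
\end{equation}
This holds almost everywhere on $\cT$, and hence everywhere on $\cT$ by continuity. Define
\[
e=\nabla F'\cdot\nabla\eta-2(\ord\sigma)\eta.
\]
By~\eqref{eq:eta} with $\alpha=0$, we have $e=O(\eps'\sigma^2)$.

We also have $D^je=O(\sigma^{2-j})$ for $j\le p+1$. Indeed, in the Leibniz expansion, the only term containing the undifferentiated vector $\nabla F'$ is controlled by~\eqref{eq:eta}. The other terms are controlled by (P2) for $F'$ and by Lemma~\ref{lem:tube}(b). On the unit ball, $|D^ju(0)|\le C\|u\|_\infty^{1-j/(p+1)}\|u\|_{C^{p+1}}^{j/(p+1)}$ for all $u\in C^{p+1}$. Rescaling this inequality to balls of radius $\sigma/10$, we obtain
\begin{equation}\label{eq:e}
D^je=O(\eps_1\sigma^{2-j})\quad\text{on }\cT_3,\qquad0\le j\le p.
\end{equation}
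By~\eqref{eq:eta} with $|\alpha|=1$, we have $\nabla e=(A'-\ord\sigma)\nabla\eta+O(\eps'\sigma)$. Therefore
\begin{equation}\label{eq:normal}
(A'-\ord\sigma)\nabla\eta=O(\eps_1\sigma)\quad\text{on }\cT_3.
\end{equation}

For $x\in\cT_1$ put
\[
y=\Pi(x),\qquad z=x-y,\qquad w=(I-Q_y)\nabla F'(y).
\]
At $y$ we have $\eta=0$, $\nabla\eta=0$ and $\nabla^2\eta=Q_y$. Hence $\nabla(F'-e)(y)=w$ exactly. Suppose that $z\ne0$ and put $n=z/|z|$. The segment from $y$ to $y+\sigma(x)n$ lies in $\overline B(x,\sigma(x))\subset\cT_3$, and $\nabla\eta=\sigma(x)n$ at its far end. Both $A'$ and $\ord\sigma$ vary by $O(\eps')$ along the segment. So~\eqref{eq:normal} and~\eqref{eq:e} show that $\nabla^2(F'-e)\,n=(\ord\sigma(x))\,n+O(\eps_1)$ on all of it. Integrating from $y$ to $x$,
\begin{equation}\label{eq:F1}
\nabla(F'-e)(x)=w+(\ord\sigma)z+O(\eps_1|z|),\qquad x\in\cT_1.
\end{equation}

\smallskip\noindent\emph{Step 3: definition of $F$, and \textup{(P1)}, \textup{(P2)}.}
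Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
F=F'+\chi(\rho/\sigma)\,(\lambda\eta-e),\qquad\text{where}\quad\lambda=\ord(\rho/\sigma),
\]
and $F=F'$ outside $\cT_3$. The correction vanishes near $Y'$, because $\rho\ge\omega>0$. So $F$ is $C^p$.

On $\cT_3$ we have $D^j\eta=O(\rho^{2-j})$ for $j\le p$. It follows that $D^j\log\rho=O(\rho^{-j})$, and hence $D^j\lambda=O(\rho^{-j}/\log r)$, for $1\le j\le p$. Therefore
\begin{equation}\label{eq:psi}
D^j(\lambda\eta)=\lambda D^j\eta+O(\rho^{2-j}/\log r).
\end{equation}
We also have $|\lambda|\rho/\sigma=O(1/\log r)$ on $\cT_3$.

On $\cT_3\setminus\cT_1$ we have $\rho\asymp\sigma$ and $\lambda=O(1/\log r)$. So~\eqref{eq:e} and~\eqref{eq:psi} give
\begin{equation}\label{eq:outside}
D^j(F-F')=O\bigl(\eps_1(s')^{2-j}\bigr)\quad\text{outside }\cT_1,\qquad j\le p.
\end{equation}
On $\cT_1$ we have $\nabla\eta=z$, $\nabla^2\eta=Q_y+O(\rho/\sigma)$, and $D^j\eta=O(\rho^{3-j}/\sigma)$ for $j\ge3$. Combining these with~\eqref{eq:e}, \eqref{eq:F1} and~\eqref{eq:psi}, we find that on $\cT_1$
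\begin{equation}\label{eq:inside}
\begin{gathered}
\nabla F=w+(\ord s)z+O(\eps_1s),\qquad \nabla^2F=A'+\ord(s/s')\,Q_y+O(\eps_1),\\
D^jF=O(\eps_1s^{2-j})\quad(3\le j\le p).
\end{gathered}
\end{equation}
Since $|\lambda z|=O(\sigma/\log r)$ on $\cT_1$, we also have
\begin{equation}\label{eq:gradclose}
\nabla F-\nabla F'=O(\eps_1s')\quad\text{everywhere}.
\end{equation}

For $\eps'$ small, (P1) follows from~\eqref{eq:gradclose} and $s'\le2r$. Outside $\cT_1$, (P2) follows from~\eqref{eq:outside} and $s\asymp s'$. On $\cT_1$ it follows from~\eqref{eq:inside} and (P2) for $F'$, because $\ord(s/s')I\preceq\ord(s/s')Q_y\preceq0$.

\smallskip\noindent\emph{Step 4: \textup{(P3)}.}
Let $x$ be $(Y,K)$-regular for $f\in\cF$. If $x\notin\cT_1$, then $x$ is $(Y',K')$-regular, and~\eqref{eq:gradclose} gives $\cE_Ff(x)=O(\eps_1)$.

Let $x\in\cT_1$, with $y,z,w$ as above. Then $x\in E_y$ and $y\in S\cap\cT$. Let $\zeta$ be a section for $f$ that is defined at $y$, and let a dot denote the derivative at $y$ along $w\in T_yM$. Since $\nabla(g\circ\Pi)(y)=\nabla_Mg(y)$, property (P3) for $F'$ gives $\dot g/g=\ord g(y)+O(\eps')$ for all $g\in\cG$. Apply this to the functions~\eqref{eq:family}, using $\log|\zeta(y)|=\log|y|+O(1)$. We get
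\[
(\log f\circ\zeta)^{\displaystyle\cdot}=\ord f(\zeta)+O(\eps'),\quad
(\log s\circ\zeta)^{\displaystyle\cdot}=\ord s(\zeta)+O(\eps'),\quad
\Bigl(\frac{\zeta-y}{s\circ\zeta}\Bigr)^{\displaystyle\cdot}=O(\eps').
\]
The last two relations imply
\[
\dot\zeta=w+\ord s(\zeta)\,(\zeta-y)+O(\eps's(\zeta)).
\]
Insert this in the first relation, using the chain rule and $|\nabla\log f(\zeta)|\le K/s(\zeta)$. The result is $\cR_w(\zeta(y))=O(\eps')$. For $\eps'$ small, Lemma~\ref{lem:sections} gives $|\cR_w(x)|\le C_*\eps$. Finally, $\cE_Ff(x)=\cR_w(x)+O(\eps_1)$ by~\eqref{eq:inside}. This proves (P3).

\smallskip\noindent\emph{Step 5: \textup{(P4)}.}
Put $Y_i=Y_i'$ for $i<k$ and $Y_i=Y$ for $i\ge k$. Since $Y_i'=Y'$ for $i\ge k$, we have $\Lambda=\Lambda'\,(s/s')^{d-k}$. As $\tr Q_y=d-k$, the estimates~\eqref{eq:outside} and~\eqref{eq:inside} give
\[
\Delta F=\Delta F'+(d-k)\ord(s/s')+O(\eps_1)=\ord\Lambda+O(\eps_1).
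\]
Next, $|\nabla\log\Lambda'|\le2d/s'$ almost everywhere, because $Y_i'\subset Y'$. By~\eqref{eq:gradclose}, both $\cE_F\Lambda'$ and $\cE_Fs'$ are $O(\eps_1)$ almost everywhere. Step~4 bounds $\cE_Fs$, and $\cE_F\Lambda=\cE_F\Lambda'+(d-k)(\cE_Fs-\cE_Fs')$. Taking $\eps'$ small completes the induction.\qed

\section{Proofs for ULA and related chains}\label{sec:chainproofs}

\subsection{Consequences of a polynomial drift}

Suppose that a continuous function $W\ge1$ satisfies $W\asymp(1+r)^k$ and, for some $\delta\in[0,k)$ and some ball $D$,
\begin{equation}\label{eq:FL}
PW\le W-c(1+r)^{k-\delta}+C\mathbf 1_D.
\end{equation}
Then the chain is positive Harris recurrent and $\pi_h(r^{k-\delta})<\infty$. It is geometrically ergodic if $\delta=0$~\cite[Chs.~11, 14, 15]{MT}. If $\delta>0$, then by~\cite[Thm~3.6]{JR} or~\cite[Thm~2.8]{DFMS},
\begin{equation}\label{eq:rate}
\|P^n(x,\cdot)-\pi_h\|_{(p)}=o\bigl(n^{-(k-\delta-p)/\delta}\bigr),\qquad0\le p\le k-\delta.
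\end{equation}

We are free to enlarge $D$. Split the chain using a minorisation $P(x,\cdot)\ge\kappa\mu$ on $D$~\cite[Ch.~5]{MT}, and let $T$ be the first time at which the splitting coin succeeds. The number $N_D$ of visits to $D$ up to time $T$ is geometric. For $g\in L^2(\pi_h)$, the CLT holds if and only if
\begin{equation}\label{eq:chen}
\E_\mu\Bigl(\sum_{j=0}^T\bigl(g(X_j)-\pi_h(g)\bigr)\Bigr)^2<\infty,
\end{equation}
by~\cite[Thm~II.2.3]{Chen}. For $s\ge0$, put $u=(1+r)^s$ and $\hat u(x)=\E_x\sum_{j=0}^Tu(X_j)$. Expanding the square and using the Markov property and Kac's formula, we see that
\begin{equation}\label{eq:kac}
\E_\mu\Bigl(\sum_{j=0}^Tu(X_j)\Bigr)^2<\infty\quad\Longleftrightarrow\quad\pi_h(u\hat u)<\infty.
\end{equation}
Let $0<s+\delta\le k$. By Jensen's inequality, $W^{(s+\delta)/k}$ satisfies~\eqref{eq:FL} with $s+\delta$ in place of $k$. Summing this inequality up to time $T$ gives $\hat u\le C(1+r)^{s+\delta}$. Hence, for such $s$,
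\begin{equation}\label{eq:suff}
\pi_h(r^{2s+\delta})<\infty\quad\Longrightarrow\quad\text{the CLT holds for all }|g|\le Cu.
\end{equation}

\subsection{Targets with polynomial tails}

\begin{proof}[Proof of Theorem~\ref{thm:ULA}]
Since $\log\pi=O(\log r)$ and $b$ is Lipschitz, Taylor's formula gives $b=O(\log r)$. As $b$ is tame, it is bounded by~\eqref{eq:power}. Apply Theorems~\ref{thm:euler} and~\ref{thm:drift}, with $N=0$ and a small $\eps$, to $\pi$ and the functions $1+\|b\|_\infty+b_i$, $1\le i\le d$. Write $A=\nabla^2F$. In the next three paragraphs $r$ is large and $C$ does not depend on $\eps$.

We first show that $|Ab|\le C\sqrt\eps$. By~\eqref{eq:euler}, the function $H=\nabla F\cdot b$ is bounded and oscillates by at most $C\eps$ on unit balls. Also, $|\nabla F\cdot\nabla b_i|\le C\eps$ almost everywhere. Since $b$ is a gradient, $\partial_iH=(Ab)_i+\nabla F\cdot\nabla b_i$. By the divergence theorem, the average of $\nabla H$ over a ball of radius $\sqrt\eps$ has norm at most $C\sqrt\eps$. The claim follows, because $Ab$ is $C$-Lipschitz by~\eqref{eq:F}.

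Let $\xi\sim\nu_x$ have covariance $\Sigma_x$, and put $\Xi=F(x+hb(x)+\xi)-F(x)$. From $A\succeq-\eps I$ and $0\preceq\Sigma_x\preceq2hI$ we get $\tr(A\Sigma_x)\le2h\Delta F+C\eps$. By Taylor's formula and~\eqref{eq:F},
\[
\Bigl|\E\Xi-hH-\tfrac12\tr(A\Sigma_x)-\tfrac12h^2\,b\cdot Ab\Bigr|\le C\eps,
\]
since the event $\{|\xi|>r/2\}$ contributes $o(1)$. Together with~\eqref{eq:drift}, this gives
\begin{equation}\label{eq:mom}
\begin{gathered}
-C\le\E\Xi\le-hv+C\sqrt\eps,\qquad \E|\Xi|^j=O(r^j)\quad(j\ge1),\\
\E\Xi^2=\nabla F\cdot\Sigma_x\nabla F+O(r)\le(4h+C\eps)F.
\end{gathered}
\end{equation}
For the last inequality we used $|F-r^2/2|\le\eps r^2$, which follows from~\eqref{eq:F}.

Let $m\in\R$, and let $\phi\in C^3[1,\infty)$ satisfy $\phi^{(j)}(t)=O(t^{m-j})$ for $j\le3$. The event $\{|\Xi|>F/2\}$ has probability smaller than every power of $1/r$. Expanding $\phi$ on its complement gives
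\begin{equation}\label{eq:expand}
P\phi(F)-\phi(F)=\phi'(F)\E\Xi+\tfrac12\phi''(F)\E\Xi^2+O(F^{m-3/2}).
\end{equation}
The error is uniform over all $\phi$ that satisfy the derivative bounds with the same constants.

\smallskip\noindent\emph{Parts \textup{(I)} and \textup{(II)}.}
Fix $k\in(2,v+2)$ and let $W=F^{k/2}$. By~\eqref{eq:mom} and~\eqref{eq:expand},
\[
PW-W\le\tfrac k2F^{k/2-1}\bigl(h(k-2-v)+C\sqrt\eps\bigr)
\]
for large $r$, and $PW$ is locally bounded. For $\eps$ small this is~\eqref{eq:FL} with $\delta=2$. Letting $k\uparrow v+2$ proves positive Harris recurrence, (I) and, by~\eqref{eq:rate}, (II).

\smallskip\noindent\emph{Part \textup{(III)}.}
By (I), $g\in L^2(\pi_h)$. Sufficiency of~\eqref{eq:moment} follows from~\eqref{eq:suff}, with $k\ge s+2$.

For necessity, put $\psi=F^{-1/2}$. By~\eqref{eq:expand}, $P\psi\le\psi+C\psi^3$ on $\R^d$; this is the first $\mathbf L$-drift condition of~\cite{BMR}. Let $\tau$ be the first time at which $\psi(X_n)\ge2\psi(x)$. Optional stopping gives
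\[
2\psi(x)\,\P_x(\tau\le n)\le\psi(x)+8Cn\psi(x)^3.
\]
So, with probability at least $1/4$, the chain stays in $\{F>F(x)/4\}$ for $\lfloor F(x)/(16C)\rfloor$ steps. For large $r$ this set is disjoint from $D$, and therefore $\hat u\ge cr^{s+2}$. If $g-\pi_h(g)\ge cu$ outside $D$, then
\[
c\sum_{j=0}^Tu(X_j)\le\sum_{j=0}^T\bigl(g(X_j)-\pi_h(g)\bigr)+CN_D.
\]
By~\eqref{eq:chen} and~\eqref{eq:kac}, the CLT then forces $\pi_h(u\hat u)<\infty$, which implies~\eqref{eq:moment}.

\smallskip\noindent\emph{Part \textup{(IV)}.}
Now $\E\Xi^2\ge cF$ for large $r$. By~\eqref{eq:expand}, for all large $m$ we have $PF^m\ge F^m$ outside a compact set. For large $M$, Jensen's inequality shows that $w=(F^m-M)_+$ satisfies $Pw\ge w$, strictly on $\{F^m<M\}$. Hence $\pi_h(F^m)=\infty$ for all large $m$. Fix a large integer $m$ with $\pi_h(F^{m-1})=\infty$.

Let $\phi$ be smooth and non-decreasing, equal to $t^m$ on $[0,1]$ and constant on $[2,\infty)$. Put $w_R=R^m\phi(F/R)$ for $R\ge1$. Use~\eqref{eq:expand} on $\{F\le4R\}$, and the bound $\P(|\Xi|>F/2)\le C/F$ elsewhere. Uniformly in $R$,
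\[
|Pw_R-w_R|\le C(F\wedge R)^{m-1}\ \text{ on }\R^d,\qquad Pw_R-w_R\ge cF^{m-1}-C\ \text{ on }\{F\le R\}.
\]
Since $\pi_h(Pw_R-w_R)=0$ and $\pi_h(F^{m-1})=\infty$, it follows that for large $R$
\begin{equation}\label{eq:doubling}
\pi_h\bigl((F\wedge R)^{m-1}\bigr)\le CR^{m-1}\pi_h(F>R).
\end{equation}
In particular, $\pi_h(F>R)\ge cR^{1-m}$ and $\pi_h(F>R)\ge c\,\pi_h(F>R/2)$.

Next, $P(x,\cdot)\le C_x\pi_h$. To see this, put $\bar x=x+hb(x)$ and $B=h\|b\|_\infty+2$. If $|y-\bar x|\ge B$, consider the unit ball whose centre lies on the segment $[\bar x,y]$ at distance $B$ from $\bar x$. From every point of this ball, the transition density to $y$ is at least that from $x$. These balls lie in a fixed compact set, and $\pi_h=\pi_hP$ has a continuous positive density, so the claim follows.

Thus $P^j(x,\cdot)\le C_x\pi_h$ for all $j\ge1$. By~\eqref{eq:doubling},
\[
R^mP^n(x,\{F>R\})\le P^nw_R(x)\le Pw_R(x)+C_xn\,\pi_h(|Pw_R-w_R|)\le C_x'nR^{m-1}\pi_h(F>R).
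\]
Taking $R=2C_x'n$ gives $\|P^n(x,\cdot)-\pi_h\|_\TV\ge\frac12\pi_h(F>R)$. Since $F\asymp1+r^2$, the two consequences of~\eqref{eq:doubling} complete the proof.
\end{proof}

\subsection{Potentials with power growth}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Take $F$ from Corollary~\ref{cor:diss}, with $\eps$ so small that $(1+\eps)hL<\beta-\eps$. Put $\bar x=x+hb(x)$. The Hessian of $F$ is bounded, and is at most $(1+\eps)I$ outside a compact set. For large $r$ this gives
\[
F(\bar x)\le F(x)-h(\beta-\eps)U+\tfrac12(1+\eps)h^2|b|^2+C|b|\le F(x)-cU(x).
\]
The function $V=F^{1/2}$ satisfies $V\asymp1+r$, $|\nabla V|\le C$ and $|\nabla^2V|\le C/V$. Writing $\bar V=V(\bar x)$, we obtain
\begin{equation}\label{eq:V}
\bar V\le V-cV^{\beta-1}\qquad\text{for large }r.
\end{equation}

\smallskip\noindent\emph{Part \textup{(I)}.}
Let $W=V^k$. Then $|\nabla^2W|\le CV^{k-2}$, and $\nabla W$ is $(k-1)$-H\"older if $k<2$. Since the noise is centred, $PW(x)\le\bar V^k+C(1+\bar V^{k-2})$. By~\eqref{eq:V}, $\bar V^k\le V^k-cV^{k+\beta-2}$. As $k+\beta-2>\max\{0,k-2\}$, this gives~\eqref{eq:FL} with $\delta=2-\beta$, and hence the moment bound and the rate. The CLT follows from~\eqref{eq:suff}, after increasing $s$ slightly if $s=0$.

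\smallskip\noindent\emph{Part \textup{(II)}.}
Let $W=\exp(\lambda V^a)$ with $\lambda>0$ small. The increment $\Xi=V(\bar x+\xi)-\bar V$ satisfies $|\Xi|\le C|\xi|$ and $\E\Xi\le C/\bar V$. By concavity of $t^a$,
\[
\log PW(x)\le\lambda\bar V^a+\log\E\exp(\lambda a\bar V^{a-1}\Xi)\le\lambda\bar V^a+C\lambda\bar V^{a-2}+C\lambda^2\bar V^{2a-2}.
\]
If $\bar V\ge V/2$, use the bound $\bar V^a\le V^a-cV^{2a-2}$, which follows from~\eqref{eq:V}. If $\bar V<V/2$, the right side is at most $\lambda2^{-a}V^a+C$. In both cases, for small $\lambda$ and large $r$,
\[
PW\le W-cW(\log W)^{-2(1-a)/a}.
\]
For $a=1$ this is a geometric drift condition. For $a<1$ it gives the rate $\exp(-cn^{a/(2-a)})$, by~\cite[Thm~2.8 and Sec.~2.3]{DFMS}. In both cases the chain is positive Harris recurrent and $\pi_h(W^{1/2})<\infty$. Decreasing $\lambda$ gives the statement.
\end{proof}

\end{document}
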